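\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,amsthm,amsmath,geometry,hyperref}

\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\red}{\mathrel{\dot\subseteq}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\title{An elementary classification of the additive reducts of real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abu Saleh and Peterzil showed that exactly four structures lie strictly between a real closed field $R$ and its unordered $R$-vector space. We give a short proof which uses only textbook semialgebraic geometry. The main step shows that, when multiplication is not definable, every definable set with empty interior stays within bounded distance of finitely many hyperplanes.
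\end{abstract}

\maketitle

\section{Introduction}

This note concerns a conjecture from \cite{Pet} on reducts of real closed fields, which was settled by Abu Saleh and Peterzil in \cite{AP}. We keep their notation. Definability is always with parameters.

\begin{defn}
Let $\CM$ and $\CN$ be structures on the same set. We write $\CM\red\CN$ when $\CN$ defines all the $\CM$-definable sets. In that case $\CM$ is a \emph{reduct} of $\CN$, and $\CN$ \emph{expands} $\CM$. If each is a reduct of the other, we write $\CM\doteq\CN$ and identify the two.
\end{defn}

Fix a real closed field $R$. Let $\Lambda_R$ consist of the maps $x\mapsto\alpha x$ with $\alpha\in R$, let $<^*$ be the restriction of $<$ to $(0,1)$, and let $\mathfrak B_{sa}$ consist of the bounded semialgebraic subsets of all $R^n$.

\begin{thm}[Abu Saleh and Peterzil]\label{main}
There are exactly six structures $\CM$ such that $\la R;+,\Lambda_R\ra\red\CM\red\la R;<,+,\cdot\ra$, namely
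\begin{gather*}
\CR_{alg}=\la R;<,+,\cdot\ra,\\
\CR_{sb}=\la R;<,+,\Lambda_R,\mathfrak B_{sa}\ra,\\
\CR_{semi}=\la R;<,+,\Lambda_R\ra,\qquad
\CR_{bd}=\la R;<^*,+,\Lambda_R,\mathfrak B_{sa}\ra,\\
\CR^*_{lin}=\la R;<^*,+,\Lambda_R\ra,\\
\CR_{lin}=\la R;+,\Lambda_R\ra.
\end{gather*}
\end{thm}

The ordered part of this picture is older. Over $\mathbb R$, Pillay, Scowcroft and Steinhorn \cite{PSS} separated $\CR_{sb}$ from $\CR_{alg}$. Marker, Peterzil and Pillay \cite{MPP} recovered restricted multiplication from any semialgebraic set which is not semilinear, and Peterzil \cite{Pet} proved that only $\CR_{sb}$ lies strictly between $\CR_{semi}$ and $\CR_{alg}$.

The proof of Theorem \ref{main} in \cite{AP} draws on several deep results. It obtains $<^*$ from theorems on stable structures and $1$-based groups \cite{HOP,HP}. It obtains $\mathfrak B_{sa}$ from the theory of linear o-minimal structures and the trichotomy theorem \cite{LP,PS}, and it handles the ordered reducts by Edmundo's structure theorem \cite{Ed}. For the unordered reducts it develops a theory of strongly bounded structures, which passes through growth rates of functions, a description of plane curves, and the equality of algebraic and definable closure.

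The proof below needs none of these. In Sections \ref{sec:curve} and \ref{sec:flat}, one-variable calculus yields both $<^*$ and $\mathfrak B_{sa}$. The main simplification is in Section \ref{sec:proper}, which treats the ordered and unordered reducts together, directly in $R^n$. It rests on one observation: a bounded, full-dimensional piece of an irreducible algebraic set determines that set. So the shape of the set near a point determines the point, modulo the translations which preserve the set. These shapes are coded by bounded semialgebraic data. If the points are unbounded modulo those translations, we can therefore define a bijection between $R$ and a bounded interval, and with it the whole field.

\begin{rem}
\begin{enumerate}
\item Several ingredients are borrowed, although we prove them in full. Lemma \ref{line} is from \cite[Section 2]{AP}. The automorphism argument in Section \ref{sec:end} follows \cite[Section 5]{AP}, where the idea is traced to earlier work of Peterzil. Germs of a set are compared up to translation in \cite{AP} as well, for locally affine sets. Claim \ref{field} is the known method of recovering a field from sums and compositions of germs; see \cite{MPP,PS}. Detecting tangency by counting intersections, as in Claim \ref{count}, is a familiar device in work on Zilber's trichotomy, and the closest result to that claim is in \cite{HOP}. For the role of bijections between bounded and unbounded intervals, see \cite{Pet,Ed}.
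\item The paper \cite{AP} also contains results on strongly bounded reducts of arbitrary o-minimal groups. We neither use nor reprove them in that generality.
\end{enumerate}
\end{rem}

\noindent\textbf{Conventions.}
Throughout, $\CR_{lin}\red\CM\red\CR_{alg}$, and \emph{definable} means $\CM$-definable. Thus definable sets are semialgebraic, and all affine maps and affine subspaces are definable. \emph{Semilinear} means $\CR_{semi}$-definable. Lines and hyperplanes are affine. We write $X_u$ for the fiber of $X$ over $u$, and $\partial X$ for the closure of $X$ minus its interior.

Besides elementary calculus for semialgebraic functions, we use only the following standard facts (see \cite[Chapter 2]{BCR} and \cite[Chapters 1--4 and 7]{vdD}).

\begin{fact}\label{tools}
\begin{enumerate}
\item The semialgebraic (respectively, semilinear) sets are the Boolean combinations of sets $\{p>0\}$ with $p$ polynomial (respectively, affine). Extensions of real closed fields are elementary. Every $\CR_{lin}$-definable subset of $R$ is finite or cofinite.
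\item A semialgebraic $X\sub R^n$ is a union of cells in some $C^2$ cell decomposition of $R^n$. The set $\partial X$ has empty interior, and a convex set which misses $\partial X$ is contained in $X$ or disjoint from it. The finite members of a semialgebraic family have bounded size.
\item A semialgebraic set has dimension at least $d$ if and only if its projection to some $d$ coordinates has nonempty interior. The dimension of a finite union is the maximum of the dimensions. If all fibers of a semialgebraic map onto $W$ have dimension $e$, its domain has dimension $\dim W+e$.
\item A semialgebraic set and its Zariski closure in $R^n$ have the same dimension. A proper algebraic subset of an irreducible algebraic set has smaller dimension.
\end{enumerate}
\end{fact}

\section{Expansions of $\CR_{lin}$ by a plane curve}\label{sec:curve}

In this section we prove:

\begin{thm}\label{curve}
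Suppose that some definable $Z\sub R^2$ has empty interior and is not covered by finitely many lines. Then $\CR_{bd}\red\CM$.
\end{thm}

If one interval $(0,\epsilon)$ is definable then, using affine maps, so is every bounded interval. So is the order on each bounded interval, since there $x<y$ is equivalent to $y-x\in(0,c)$ for a fixed $c$. In that case interiors and closures are definable too, uniformly in families.

\begin{lem}\label{line}
Let $Y\sub R$ be definable.
\begin{enumerate}
\item If $Y$ and $R\setminus Y$ are infinite, then $<^*$ is definable.
\item If $Y$ and $R\setminus Y$ are unbounded, then $<$ is definable.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $Y$ is bounded and infinite. After deleting finitely many points, it is a finite union of open intervals, with infimum $a$ and supremum $b$. For small $\epsilon>0$ we have $(Y-a)\cap(Y-b+\epsilon)=(0,\epsilon)$. This proves (1) when $Y$ or its complement is bounded, so it remains to prove (2).

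Replacing $Y$ by $-Y$ if necessary, we may assume that $Y$ is bounded below and contains a ray $(a,\infty)$. For $c>2a$ the set $Y\cap(c-Y)$ is bounded and infinite, so all bounded intervals are definable. As $(0,\infty)$ differs from $Y$ by finitely many points and bounded intervals, it is definable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Partition $Z$ into finitely many pieces, each of which is contained in a line or is the graph of a $C^2$ function with nowhere vanishing second derivative. Remove from $Z$ finitely many lines covering the pieces of the first kind. Each line meets a piece of the second kind in at most two points. So we may assume that $Z$ is the disjoint union of the graphs of semialgebraic $C^2$ functions $f_1,\dots,f_r$ on open intervals, where $r\ge1$ and no $f_i''$ has a zero.

\begin{claim}\label{count}
The relation $<^*$ is definable.
\end{claim}

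\begin{proof}
We move a line of fixed slope across a tangent and count its intersections with $Z$.

For $s$ in the range of $f_i'$, the function $f_i(x)-sx$ has a unique critical point $x_i(s)=(f_i')^{-1}(s)$. Let $g_i(s)=f_i(x_i(s))-sx_i(s)$ be the critical value. Then $g_i'=-x_i$, which is strictly monotone. All but finitely many $s$ in the range of $f_1'$ satisfy:
\begin{enumerate}
\item[(a)] $g_1(s)$ is not a critical value of $f_i(x)-sx$ for any $i\ne1$;
\item[(b)] $g_1(s)$ is not the limit of any $f_i(x)-sx$ at an end of its domain.
\end{enumerate}
Indeed, if (a) fails infinitely often, then $g_i=g_1$ on an interval for some $i\neq1$. Differentiating gives $x_i=x_1$ there, hence $f_i(x_i(s))=f_1(x_1(s))$, although the graphs are disjoint. For (b), fix an end of the domain of some $f_i$. If the limit there is finite for two values of $s$, then both $x$ and $f_i(x)$ have finite limits, so the limit is an affine function of $s$. An affine function agrees with $g_1$ at most twice.

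Fix $s$ satisfying (a) and (b), and let $N(t)$ be the number of points of $Z$ on the line $y=sx+t$. Each level set of $N$ is definable. Cut the domain of each $f_i(x)-sx$ at its critical point, if it has one. Every resulting open interval is mapped bijectively onto an open interval. Away from the critical values, $N(t)$ counts the images which contain $t$.

By (a) and (b), exactly two of these images have $g_1(s)$ as an endpoint, namely the two which come from $f_1$. They lie on the same side of $g_1(s)$, since $f_1''$ has constant sign. Hence $N$ takes different constant values on small intervals to the left and to the right of $g_1(s)$, and Lemma \ref{line}(1) applies.
\end{proof}

\begin{claim}\label{field}
Every bounded semialgebraic set is definable.
\end{claim}

\begin{proof}
Choose $x_0$ in the domain of $f_1$ which is not an endpoint of the domain of any $f_i$. Intersecting $Z$ with a small box, we see that $f_1$ is definable near $x_0$. Thus
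\[
f(x)=\pm\bigl(f_1(x_0+x)-f_1'(x_0)x\bigr),
\]
with a suitable sign, is a bounded definable function on a small interval around $0$, with $f'(0)=0$ and $f''>0$. For some $0<\delta<1$, the derivative $f'$ is an increasing semialgebraic bijection from an open interval $J$ onto $D=(-\delta,\delta)$.

For $a\in J$ put $F_a(h)=f(a+h)-f(a)$. Let $c\in J$, and let $G$ be differentiable at $0$ with $G(0)=0$. Since $f'$ is continuous and strictly increasing, $G'(0)=f'(c)$ holds if and only if, for all $c_1<c<c_2$ in $J$,
\[
F_{c_1}(h)<G(h)<F_{c_2}(h)\quad\text{for all sufficiently small }h>0.
\]
For $G=F_a+F_b$ and for $G=F_a\circ F_b$, this condition uses only $f$, addition, and the order on a bounded interval. Hence the relations
\[
f'(a)+f'(b)=f'(c)\qquad\text{and}\qquad f'(a)f'(b)=f'(c)
\]
on $J^3$ are definable. In other words, $f'$ pulls back the structure $\mathcal D$ on $D$, given by the order and the restricted graphs of $+$ and $\cdot$, to a definable structure on $J$.

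Every semialgebraic subset of $D^n$ is $\mathcal D$-definable. It suffices to check this for $\{x\in D^n:p(x)>0\}$. Rescale the polynomial $p$ so that the absolute values of its coefficients add up to less than $\delta$. Compute each monomial by starting from its coefficient and multiplying by one variable at a time, and then add the monomials. All intermediate values lie in $D$, as required.

If $X\sub J^n$ is semialgebraic, then so is its coordinatewise image under $f'$, and therefore $X$ is definable. Any bounded semialgebraic set can be scaled into $J^n$.
\end{proof}

The two claims give $\CR_{bd}\red\CM$.
\end{proof}

\section{Reducts which do not expand $\CR_{bd}$}\label{sec:flat}

We next pass from plane curves to arbitrary sets.

\begin{thm}\label{flat}
\begin{enumerate}
\item If $<^*$ is not definable, then $\CM\doteq\CR_{lin}$.
\item If $\CM$ does not expand $\CR_{bd}$, then $\CM\red\CR_{semi}$.
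\end{enumerate}
\end{thm}

Both parts follow from the same lemma.

\begin{lem}\label{hyper}
If $\CM$ does not expand $\CR_{bd}$, then every definable $Y\sub R^n$ with empty interior is covered by finitely many hyperplanes.
\end{lem}

\begin{proof}
We use induction on $n$. The case $n=1$ is clear, and $n=2$ is Theorem \ref{curve}. For $n>2$, take a $C^2$ cell decomposition compatible with $Y$. Over an open cell $U\sub R^{n-1}$, the set $Y$ is a finite union of graphs of $C^2$ functions. Let $f$ be one of them, and let $a\in U$ and $v\in R^{n-1}$. By Fact \ref{tools}(2), the set
\[
\{(t,y)\in R^2: Y_{a+tv}\text{ is finite and contains }y\}
\]
is definable. It has empty interior, so it is covered by finitely many lines. Hence the $C^2$ function $t\mapsto f(a+tv)$ is piecewise affine near $0$, and its second derivative vanishes. As $a$ and $v$ were arbitrary, $f$ is affine on the cell $U$.

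Remove from $Y$ the finitely many hyperplanes obtained in this way. What is left is definable, and its projection to $R^{n-1}$ has empty interior. Apply the induction hypothesis to that projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Lemma \ref{hyper} applies in both parts. Let $X\sub R^n$ be definable. We argue by induction on $n$, the case $n=0$ being trivial. A hyperplane $H$ is affinely isomorphic to $R^{n-1}$, so the induction hypothesis applies to $X\cap H$.

(1) The set $X$ and its complement cannot both have interior points, since a line through an interior point of each would contradict Lemma \ref{line}(1). Passing to the complement, we may assume that $X$ is covered by finitely many hyperplanes. By induction it is $\CR_{lin}$-definable.

(2) By (1) we may assume that $<^*$ is definable. Then $\partial X$ is definable, so it is covered by finitely many hyperplanes. By induction, $X$ meets each of them in a semilinear set. The complement of their union consists of finitely many convex semilinear sets, each contained in $X$ or disjoint from it. Thus $X$ is semilinear.
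\end{proof}

\section{Proper reducts of $\CR_{alg}$}\label{sec:proper}

This section is devoted to the following description of the reducts in which multiplication is not definable.

\begin{thm}\label{structure}
Assume that $\CM\not\doteq\CR_{alg}$. Let $\CN$ be the expansion of $\CR_{lin}$ by all bounded definable sets, together with $<$ if it is definable. Then $\CM\doteq\CN$.
\end{thm}

\subsection{A criterion for recovering the field}

Let $I=(-1,1)$, and let $\theta:R\to I$ be the odd increasing bijection $\theta(t)=t/(1+|t|)$. We apply $\theta$ to tuples coordinatewise.

\begin{lem}\label{pole}
Assume that $\CR_{bd}\red\CM$. Let $T\sub R^2$ be an unbounded semialgebraic set such that $\{s-t:(t,s)\in T\}$ is finite. If $\{(t,\theta(s)):(t,s)\in T\}$ is definable, then $\CM\doteq\CR_{alg}$.
\end{lem}

\begin{proof}
Replacing $T$ by $-T$ if necessary, we may assume that $T_t\ne\emptyset$ for all large $t$. Put $g(t)=\min T_t$ whenever $T_t\neq\emptyset$. The function $\theta\circ g$ is definable, since the order on $I$ is.

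Now $g(t)-t$ takes finitely many values, so it equals a constant $c$ for all large $t$. For large $b$, the definable condition $\theta(g(t))>\theta(b)$ therefore defines the ray $(b-c,\infty)$, and $g(t)=t+c$ on that ray. It follows that the restriction of $\theta$ to $(b,\infty)$ is definable. So is its restriction to $(-\infty,-b)$, by oddness, and its restriction to $[-b,b]$ belongs to $\mathfrak B_{sa}$.

Hence $\theta$ is definable. Every semialgebraic set $X$ is the preimage under $\theta$ of the bounded semialgebraic set $\theta(X)$, so it is definable.
\end{proof}

\subsection{Covering by slabs}

A \emph{slab} in $R^m$ is a set $\{x:|\ell(x)|\le c\}$, where $\ell$ is a nonzero linear form and $c>0$. The next proposition is the heart of the proof.

\begin{prop}\label{slabs}
Assume that $\CM\not\doteq\CR_{alg}$. Let $B\sub R^k$ be bounded, let $m\ge1$, and let $Y\sub B\times R^m$ be a definable set all of whose fibers $Y_u\sub R^m$ have empty interior. Then $\bigcup_uY_u$ is covered by finitely many slabs.
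\end{prop}

\begin{proof}
Suppose first that $Y$ is semilinear. It is then given by sign conditions on finitely many functions $a_j(u)+\ell_j(x)$, with $a_j$ affine and $\ell_j$ linear. At each $(u,x)\in Y$, one of the functions with $\ell_j\ne0$ vanishes, or else $x$ would be interior to $Y_u$. Since the $a_j$ are bounded on $B$, we are done.

By Theorem \ref{flat}(2), we may now assume that $\CR_{bd}\red\CM$. Put $n=k+m$. We use induction on $d=\dim Y$, the case of finite $Y$ being clear. Let $V_1,\dots,V_r$ be those irreducible components of the Zariski closure of $Y$ which meet $Y$ in dimension $d$. They have dimension $d$, and $\dim(Y\setminus\bigcup_jV_j)<d$.

Fix one of them, $V$, and consider the group $L=\{v\in R^n:V+v=V\}$. It is a linear subspace: if $v\in L$ and $z\in V$, then a polynomial which vanishes on $V$ vanishes on $z+\mathbb Zv$, hence on $z+Rv$. Moreover, $L$ does not contain $\{0\}\times R^m$. Otherwise $V=W\times R^m$ for some $W$, and the assumption on the fibers would give $\dim(Y\cap V)<\dim W+m=d$. So we can choose a linear form $\ell$ on $R^n$ which vanishes on $L$ but not on $\{0\}\times R^m$.

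\begin{claim}\label{window}
The form $\ell$ is bounded on $Y\cap V$ outside a semialgebraic set of dimension less than $d$.
\end{claim}

\begin{proof}
We compare $Y$ near a point $z$ with $V$ near a point $w$. Let
\[
S=\bigl\{(z,w)\in R^n\times R^n:\dim\bigl((Y-z)\cap(V-w)\cap I^n\bigr)\ge d\bigr\},
\]
and let $T=\{(\ell(z),\ell(w)):(z,w)\in S\}$.

If $(z,w)\in S$, then $V+z-w$ meets $Y$, and hence some $V_j$, in dimension $d$. Both $V+z-w$ and $V_j$ are irreducible of dimension $d$, so they are equal by Fact \ref{tools}(4). For each $j$, this equality determines $z-w$ modulo $L$. Thus $\ell(w)-\ell(z)$ takes at most $r$ values on $S$.

The set $E=\{(\theta(w),h):h\in I^n,\ w+h\in V\}$ is bounded and semialgebraic, hence definable, and
\[
(Y-z)\cap(V-w)\cap I^n=\{h: z+h\in Y\text{ and }(\theta(w),h)\in E\}.
\]
These subsets of $I^n$ therefore form a definable family with parameters $(z,\theta(w))$. By Fact \ref{tools}(3), having dimension at least $d$ can be expressed using the order on $I$. So $\{(z,\theta(w)):(z,w)\in S\}$ is definable. The map $\theta(w)\mapsto\theta(\ell(w))$ is definable too, as its graph is bounded and semialgebraic. Hence $\{(t,\theta(s)):(t,s)\in T\}$ is definable.

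Since $\CM\not\doteq\CR_{alg}$, Lemma \ref{pole} shows that $T$ is bounded. Finally, decompose $Y\cap V$ into cells. Every point $z$ of a $d$-dimensional cell satisfies $(z,z)\in S$, so $\ell$ is bounded on these cells.
\end{proof}

As $\ell(u,0)$ is bounded for $u\in B$, the claim also holds with $\ell(0,x)$ in place of $\ell(u,x)$. So there is a slab $\Sigma\sub R^m$ such that $(Y\cap V)\setminus(R^k\times\Sigma)$ has dimension less than $d$. Choose such a slab $\Sigma_j$ for each $V_j$. The set $Y\setminus\bigcup_j(R^k\times\Sigma_j)$ is definable and has dimension less than $d$, and we finish by induction.
\end{proof}

\subsection{The complement of the slabs}

Let $\ell_1,\dots,\ell_r$ be nonzero, pairwise non-proportional linear forms on $R^m$, and let $c>0$. The complement $\Omega$ of the union of the slabs $\{|\ell_i|\le c\}$ is the disjoint union of the open convex sets
\[
P_\sigma=\{x\in R^m:\sigma_i\ell_i(x)>c\text{ for all }i\},\qquad\sigma\in\{\pm1\}^r.
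\]
We call the nonempty ones \emph{chambers}. By scaling, $P_\sigma$ is a chamber whenever $\sigma$ is the sign vector of $(\ell_1(x),\dots,\ell_r(x))$ for some $x$.

\begin{lem}\label{chambers}
Assume that $<$ is not definable. If $A\sub R^m$ is definable and its characteristic function is constant on each chamber, then this function is constant on $\Omega$.
\end{lem}

\begin{proof}
Let $\chi(\sigma)$ be its value on the chamber $P_\sigma$. By Lemma \ref{line}(2), for all $x,v\in R^m$, the truth value of $x+tv\in A$ is the same for large positive and large negative $t$. Taking $x=0$ and $v\in P_\sigma$ gives $\chi(\sigma)=\chi(-\sigma)$.

Let $x\in P_\sigma$ and $y\in P_\tau$, and suppose first that $\sigma$ and $\tau$ differ only in the $i$th place. The segment from $x$ to $y$ contains a point $v$ with $\ell_i(v)=0$, and $\sigma_j\ell_j(v)>0$ for $j\ne i$. Then $x+tv$ lies in $P_\sigma$ for large positive $t$, and in $P_{-\tau}$ for large negative $t$. Hence $\chi(\sigma)=\chi(-\tau)=\chi(\tau)$.

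In general, move $y$ within the open set $P_\tau$ so that it avoids the proper subspaces $Rx+(\ker\ell_i\cap\ker\ell_j)$, $i\ne j$. Along the segment from $x$ to $y$, the signs of the $\ell_i$ then change one at a time, and the previous paragraph applies at each change.
\end{proof}

\subsection{Sets in several variables}

\begin{proof}[Proof of Theorem \ref{structure}]
Clearly $\CN\red\CM$. By Theorem \ref{flat}(1) we may assume that $<^*$ is definable, so that slabs are $\CN$-definable. We prove the following by induction on $m$, for all $k$ at once:
\begin{quote}
Every definable $X\sub R^k\times R^m$ with bounded projection to $R^k$ is $\CN$-definable.
\end{quote}
The case $k=0$ is the theorem, and the case $m=0$ holds by the definition of $\CN$.

Let $m\geq1$, and apply Proposition \ref{slabs} to the definable set $\{(u,x):x\in\partial(X_u)\}$. We obtain finitely many slabs $\{|\ell_i|\le c\}$ which cover all the sets $\partial(X_u)$. By enlarging the slabs, we have arranged that $c$ is common to all of them and that the $\ell_i$ are pairwise non-proportional.

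Consider the part of $X$ on which $|\ell_i(x)|\le c$. After a linear change of coordinates in $R^m$, the form $\ell_i$ is the first coordinate. This part is then a subset of $R^{k+1}\times R^{m-1}$ with bounded projection to $R^{k+1}$, so it is $\CN$-definable by induction.

It remains to treat $X\cap(R^k\times\Omega)$. Each chamber $P_\sigma$ is convex and misses $\partial(X_u)$, so it is contained in $X_u$ or disjoint from it. Choosing $p_\sigma\in P_\sigma$, we get
\[
X\cap(R^k\times\Omega)=\bigcup_\sigma B_\sigma\times P_\sigma,
\qquad\text{where } B_\sigma=\{u:(u,p_\sigma)\in X\}.
\]
Each $B_\sigma$ is bounded and definable, hence $\CN$-definable. If $<$ is definable, then each $P_\sigma$ is $\CN$-definable and we are done. If not, Lemma \ref{chambers}, applied to each $X_u$, shows that all the $B_\sigma$ are equal to one set $B$. The union is then $B\times\Omega$, which is $\CN$-definable.
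\end{proof}

\section{Conclusion: The six reducts}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\CM$ is neither $\CR_{lin}$ nor $\CR_{alg}$. By Theorem \ref{flat}(1), $<^*$ is definable. Let $\CM_0$ be the expansion of $\CR_{lin}$ by the bounded definable sets. By Theorem \ref{structure}, $\CM$ is either $\CM_0$ or the expansion of $\CM_0$ by $<$.

\smallskip
\noindent\emph{Case 1: $\CM$ expands $\CR_{bd}$.}
Then $\CM_0\doteq\CR_{bd}$, so $\CM$ is $\CR_{bd}$ or $\CR_{sb}$.

\smallskip
\noindent\emph{Case 2: $\CM$ does not expand $\CR_{bd}$.}
By Theorem \ref{flat}(2), all definable sets are semilinear. A bounded semilinear set is $\CR^*_{lin}$-definable, because the affine functions which describe it are bounded on a box containing it. Thus $\CM_0\doteq\CR^*_{lin}$, and $\CM$ is $\CR^*_{lin}$ or $\CR_{semi}$.

\smallskip
To see that the six structures are distinct, it suffices to check four statements:
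\begin{enumerate}
\item $\CR_{lin}$ does not define $(0,1)$;
\item $\CR_{semi}$ does not define $\{(x,x^2):0<x<1\}$;
\item $\CR_{bd}$ does not define $<$;
\item $\CR_{sb}$ does not define multiplication.
\end{enumerate}
The first two follow from Fact \ref{tools}(1).

For the others, take a real closed field $\tilde R\succ R$ with an element larger than all of $R$, and interpret all our relations in $\tilde R$ by their semialgebraic definitions. Let $\mathcal O$ be the convex hull of $R$, and write $\tilde R=\mathcal O\oplus W$ as $R$-vector spaces, so that $W\ne0$. For nonzero $c\in R$, define
\[
\alpha_c(a+w)=a+cw\qquad(a\in\mathcal O,\ w\in W).
\]
This $R$-linear bijection fixes $\mathcal O$ pointwise, and each member of $\mathfrak B_{sa}$ is interpreted inside a power of $\mathcal O$. Hence $\alpha_c$ preserves the interpretation of every $\CR_{bd}$-definable set. Since $\alpha_{-1}$ does not preserve $<$, we get (3).

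If $w\ne0$, then $a+w$ has the sign of $w$, so $\alpha_2$ preserves $<$ as well. However, it moves $w$ and fixes $1/w\in\mathcal O$, so it does not preserve multiplication. This gives (4) and completes the proof.
\end{proof}

\end{document}
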